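\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{A short proof of potential density on $Hilb^3$ of certain K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A variety over a number field is called \emph{potentially dense} (PD) if its rational points become Zariski-dense after a finite extension of the field. All smooth projective varieties with trivial canonical bundle are expected to be PD. For K3 surfaces, Bogomolov and Tschinkel \cite{BT} proved this in the presence of an elliptic fibration or of infinitely many automorphisms.

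For the punctual Hilbert schemes of a K3 surface, one source of rational points is an abelian fibration. This was exploited by Hassett and Tschinkel \cite{HT}, and Gong \cite{G} has recently treated all hyperk\"ahler varieties of known deformation type with a rational lagrangian fibration. Another source is a rational self-map (see \cite{X} for recent results on fourfolds with a self-map of degree greater than one). O'Grady \cite[4.4]{OG} suggested iterating a PD subvariety by the product of two involutions, and Amerik \cite{A} independently carried this out on the Hilbert square of certain quartics.

Amerik and Lozhkin \cite{AL} obtained a six-dimensional example $X=S^{[3]}$. Their surface $S$ has two embeddings of degree six in $\PP^4$, which give two birational involutions of $X$. The results of \cite{BT} do not apply to $S$, and $X$ has no rational lagrangian fibration. They iterate a $\PP^3\subset X$ and show that the closure of the iterates cannot have dimension three, four or five. Dimension five is ruled out by linear algebra in $\NS(X)$, and most of the work goes into the other two cases. Dimension three requires the Mori cone of $X$, computed from the classification of extremal rays, and an induction which controls how the iterates meet the indeterminacy loci. Dimension four requires a Jouanolou-type theorem for Pfaff systems \cite{CMS} and a result on rational connectedness in families.

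In this note we remove these two cases by starting from a PD \emph{divisor}. Take two curves $R,R'\subset S\subset\PP^4$ of geometric genus at most one. For general $p\in R$ and $x\in R'$, the tangent plane at $p$ and the point $x$ span a hyperplane, whose section has geometric genus at most three. The triples of points on these sections sweep out a divisor in $X$. We show that it is PD for a suitable $R'$.

The way $R'$ is chosen comes from the proof of \cite[Theorem 5.1]{HT}: one finds a point generating a dense subgroup of a single abelian fiber, and then uses curves of genus one to pass a PD multisection through it. We find the point by the height argument of Dem'janenko and Manin. The symmetric power of a single singular hyperplane section already appears in \cite{A}, and the absence of invariant divisors is used in both \cite{A} and \cite{AL}. What we add is that letting the section move gives a PD divisor, after which nothing else has to be excluded. The proof uses no statement of \cite{AL}. It rests on classical facts about K3 surfaces and Beauville involutions, recalled where they are needed, and on the basic properties of Jacobians and heights.

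We thus recover the theorem of Amerik and Lozhkin.

\medskip

\noindent{\bf Theorem:} Suppose that $S$ is a K3 surface over a number field whose geometric N\'eron--Severi lattice is $\Z^2$ with the form $6x^2+16xy+6y^2$. Then rational points are potentially dense on $X=S^{[3]}$.

\section{The surface}

We work over $\Qbar$, and varieties are irreducible. Potential density does not depend on the choice of a model over a number field. It passes to products, to dense open subsets and to images under dominant rational maps. From now on, $S$ and $X$ are as in the theorem.

\begin{proposition}\label{prop: surface}
The lattice $\NS(S)$ has a basis of very ample classes $h_1,h_2$ of square $6$. Every curve in $|h_1|$ is reduced and irreducible.
\end{proposition}

\begin{proof}
The argument for the first assertion is the usual one (compare \cite{A}, \cite{AL}). Choose a basis with $h_1^2=h_2^2=6$ and $h_1\cdot h_2=8$. For $v=xh_1+yh_2$ we have $v\cdot h_1=2a$ and $v\cdot h_2=2b$, where $a=3x+4y$ and $b=4x+3y$. In these terms the equation $v^2=-2$ becomes
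\begin{equation}\label{eq: roots}
3a^2-8ab+3b^2=7.
\end{equation}
The left-hand side is divisible by $3$ if $ab=0$, and is at least $14$ if $ab<0$. So $ab>0$ for every $(-2)$-class. Since also $h_1\cdot h_2>0$, the classes $h_1$ and $h_2$ lie in the same open Weyl chamber. Up to sign, a product of reflections takes this chamber to the ample cone \cite[Chapter 8]{H}. Changing the basis by this isometry, we make both classes ample.

By Saint-Donat \cite{SD}, on a K3 surface with no nonzero class of square zero, every primitive ample class of square at least $4$ is very ample. This applies to $h_1$ and $h_2$, because $8^2-6^2=28$ is not a square.

All curves on $S$ have even degree with respect to $h_1$. Hence a reducible or non-reduced member of $|h_1|$ would contain a smooth conic, and its class would give a solution of \eqref{eq: roots} with $a=1$. But $b(3b-8)=4$ has no integer solution.
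\end{proof}

\section{Two involutions and their invariant divisors}

Recall from \cite{B2} that $\NS(X)=\NS(S)\oplus\Z E$, where $2E$ is the class of the divisor of non-reduced subschemes. We write $H_k$ for $h_k$ viewed in $\NS(X)$, and $q$ for the Beauville--Bogomolov form.

Each $h_k$ embeds $S$ in $\PP^4$ as a complete intersection of type $(2,3)$. The plane spanned by three general points of $S$ meets $S$ in three more points, and exchanging the two triples defines the Beauville involution $\iota_k\colon X\dashrightarrow X$ \cite{B1}. As the canonical bundle of $X$ is trivial, $\iota_k$ is an isomorphism in codimension one. Its action on $\NS(X)$ was computed by Debarre (\cite{D}, see also \cite[4.1]{OG}):
\begin{equation}\label{eq: action}
L+\iota_k^*L=q(L,H_k-E)\,(H_k-E).
\end{equation}

\begin{proposition}\label{prop: reduction}
If $X$ contains a PD prime divisor, then $X$ is PD.
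\end{proposition}

\begin{proof}
Choose a number field $K$ over which $X$, $\iota_1$, $\iota_2$ and the divisor are defined, and over which the divisor has dense rational points. Suppose that the Zariski closure of $X(K)$ is not $X$. Then the sum $D$ of its five-dimensional components is a nonzero effective divisor. These components are exactly the prime divisors in which the points of $X(K)$ are dense, so each $\iota_k$ permutes them. Thus $\iota_k^*D=D$. By \eqref{eq: action}, the class of $2D$ is a multiple both of $H_1-E$ and of $H_2-E$, hence is zero. This is impossible for a nonzero effective divisor on a projective variety.
\end{proof}

\section{Families of Jacobians}

This section gives a criterion for a family of symmetric cubes of curves to be PD. We use the terminology of \cite{HT}.

\begin{definition}
A point of an abelian variety is \emph{nondegenerate} if its multiples are Zariski-dense.
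\end{definition}

We need nondegenerate points lying on a given curve. They are provided by the argument of Dem'janenko and Manin (see \cite[5.2]{Se}), which we reproduce.

\begin{lemma}\label{lem: point}
Let $C$ be a smooth projective curve over $\Qbar$ with Jacobian $J$, and let $\delta$ be a divisor class of degree $d>0$ on $C$. Then $j(x)=d[x]-\delta\in J$ is nondegenerate for infinitely many $x\in C(\Qbar)$.
\end{lemma}

\begin{proof}
Let $\hgt$ be a Weil height on $C$ associated with a divisor of degree one. It is unbounded on $C(\Qbar)$, and for every line bundle $N$ on $C$ one has $\hgt_N(x)/\hgt(x)\to\deg N$ as $\hgt(x)\to\infty$ \cite[B.3]{HS}. Let $\widehat{\hgt}$ be the N\'eron--Tate height of a symmetric ample line bundle $L$ on $J$ \cite[B.5]{HS}. By functoriality of heights, as $\hgt(x)\to\infty$ the quadratic forms
$$Q_x(\varphi)=\widehat{\hgt}\big(\varphi(j(x))\big)\big/\hgt(x)$$
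on the lattice $\End(J)$ converge pointwise, and therefore coefficientwise, to
$$Q(\varphi)=\deg\,(\varphi\circ j)^*L.$$
The differences $j(x)-j(y)$ generate $J$, so for $\varphi\neq0$ the map $\varphi\circ j$ is non-constant and $Q(\varphi)$ is a positive integer. Hence $Q$ is positive definite over $\mathbb{Q}$, and so over $\mathbb{R}$. It follows that $Q_x$ is positive definite when $\hgt(x)$ is large enough.

For such $x$, no nonzero endomorphism of $J$ kills $j(x)$. By Poincar\'e reducibility, every proper closed subgroup of $J$ is killed by a nonzero endomorphism. So $j(x)$ is nondegenerate.
\end{proof}

The next statement is a variant of \cite[Proposition 3.4]{HT}. For the specialization step, compare \cite[Lemma 2.3]{G}.

\begin{proposition}\label{prop: family}
Let $M$ be a PD variety, and let $\cC\to M$ be a smooth projective family of curves of genus $g\leq3$ with a section $e$. Suppose that the relative Jacobian $\cJ\to M$ has a section $s$ whose value at some point $m_0\in M$ is nondegenerate. Then the relative symmetric cube $\Sym^3(\cC/M)$ is PD.
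\end{proposition}

\begin{proof}
We claim that the union of the sections $ns$, $n\in\Z$, is dense in $\cJ$. If not, its closure does not contain some fiber $\cJ_{m_1}$. Take an irreducible curve $T\subset M$ through $m_0$ and $m_1$, and let $W$ be the closure of the union of the curves $(ns)(T)$. This is a proper closed subset of the irreducible variety $\cJ|_T$. It contains the hypersurface $\cJ_{m_0}$, which is therefore a component of $W$. But every component of $W$ contains one of the curves $(ns)(T)$, and so dominates $T$. This contradiction proves the claim.

Choose a number field $K$ over which all the data are defined and $M(K)$ is dense. Then $K$-points are dense in each section $ns$, hence in $\cJ$. Finally, consider the Abel--Jacobi map $\Sym^3(\cC/M)\to\cJ$, $D\mapsto[D-3e]$. Thanks to the section $e$ there is a Poincar\'e bundle, so by Riemann--Roch this map is, over a dense open subset of $\cJ$, the projectivization of a vector bundle of rank $4-g\geq1$. Thus $\Sym^3(\cC/M)$ is birational to $\cJ\times\PP^{3-g}$.
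\end{proof}

\section{Potential density}

It remains to construct the divisor. The base of our family of curves will come from the following classical result (see \cite{MM}, or \cite[Theorem 4.1]{HT} for a detailed proof).

\begin{theorem}[Bogomolov--Mumford]
A projective K3 surface over an algebraically closed field of characteristic zero is dominated by a one-parameter family of curves of genus one.
\end{theorem}

Curves of genus one are PD, for instance by Lemma \ref{lem: point}. So there is a dense open subset $S^0\subset S$ each point of which lies on a PD curve in $S$.

\begin{proposition}\label{prop: divisor}
The variety $X$ contains a PD prime divisor.
\end{proposition}

\begin{proof}
Embed $S$ in $\PP^4$ by $h_1$, and write $T_p\subset\PP^4$ for its tangent plane at $p$. Fix a PD curve $R\subset S$.

\smallskip

\emph{The family of curves.} For $u=(p,x)\in R\times S$ with $x\notin T_p$, let $P_u$ be the hyperplane spanned by $T_p$ and $x$, and put $\Gamma_u=S\cap P_u$. This curve is reduced and irreducible by Proposition \ref{prop: surface}. It has arithmetic genus $4$ and is singular at $p$, so its normalization $C_u$ has genus at most $3$.

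Note that $\Gamma_u$ does not change when $x$ moves along $\Gamma_u\setminus T_p$. In particular, the open condition that $x$ be a smooth point of $\Gamma_u$ holds for some $u$. Let
$$U\subset R\times(S^0\setminus R)$$
be a smooth dense open subset on which $x\notin T_p$ and this condition holds. Normalize the total space of the family $(\Gamma_u)_{u\in U}$. By generic smoothness, after shrinking $U$ we get a smooth projective family $\cC\to U$ with fibers $C_u$. It has the section $e(u)=x$, and its relative Jacobian has the section
$$s(u)=6[x]-h_1|_{C_u}.$$

\smallskip

\emph{A PD fivefold.} Pick any $u=(p_0,x)\in U$. For all but finitely many $x_0\in\Gamma_u$, the pair $u_0=(p_0,x_0)$ belongs to $U$ and $C_{u_0}=C_u$. By Lemma \ref{lem: point}, we can choose such an $x_0$ with $s(u_0)$ nondegenerate. Since $x_0\in S^0\setminus R$, there is a PD curve $R'\neq R$ through $x_0$. Then
$$M=U\cap(R\times R')$$
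is a PD surface containing $u_0$. By Proposition \ref{prop: family}, the fivefold $Y=\Sym^3(\cC|_M/M)$ is PD.

\smallskip

\emph{Its image is a divisor.} Remove from $M$ the pairs $(p,x)$ with $p$ in the finite set $R\cap R'$. This replaces $Y$ by a dense open subset, which is still PD. The map $M\to(\PP^4)^\vee$, $m\mapsto P_m$, now has finite fibers. Indeed, for $m=(p,x)$ the point $p$ is one of the finitely many singular points of $\Gamma_m$. The point $x$ lies in $\Gamma_m\cap R'$, which is finite because $\Gamma_m$ is irreducible and contains $p\notin R'$. Let $B\subset(\PP^4)^\vee$ be the closure of the image of $M$; it is a surface.

Fix $m\in M$ and a hyperplane $P'\notin B$ meeting $\Gamma_m$ in six distinct points. These points are not collinear: otherwise their line would lie on the quadric and the cubic defining $S$, and so in $\Gamma_m$. Hence three of them span the plane $P_m\cap P'$. Let $\xi\in\Sym^3S$ be this triple, and consider the fiber over $\xi$ of the natural morphism $\pi\colon Y\to\Sym^3S$.

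If $\xi$ lies on $\Gamma_{m'}$, then $P_{m'}$ belongs to the pencil spanned by $P_m$ and $P'$. This pencil is a line not contained in $B$, so there are finitely many such $m'\in M$. For each of them the map $\Sym^3C_{m'}\to\Sym^3S$ is finite. Thus $\pi^{-1}(\xi)$ is finite and non-empty, and the closure of $\pi(Y)$ is a PD variety of dimension five. It contains the reduced triple $\xi$, near which the Hilbert--Chow morphism $X\to\Sym^3S$ is an isomorphism. Its strict transform in $X$ is the required divisor.
\end{proof}

\begin{remark}
This proof works for any K3 surface of degree six in $\PP^4$ over $\Qbar$ whose hyperplane sections are all reduced and irreducible, in particular when the Picard number is one. The second embedding is needed only in Proposition \ref{prop: reduction}.
\end{remark}

The theorem stated in the introduction now follows.

\begin{theorem}
The variety $X=S^{[3]}$ is potentially dense.
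\end{theorem}

\begin{proof}
It contains a PD prime divisor by Proposition \ref{prop: divisor}, so it is PD by Proposition \ref{prop: reduction}.
\end{proof}

\end{document}
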